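# A short proof of the classification of Scott complexities of models of arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzalez, Łełyk, Rossegger and Szlufik determined how many countable models of each Scott complexity a completion of Peano arithmetic has. We give a shorter and more elementary proof. Running the MacDowell–Specker construction uniformly in one parameter lets us code an arbitrary countable structure in a model of any completion of PA, with its Scott complexity shifted by $\omega$. No Scott analysis of linear orders is needed.

## 1. Introduction

All structures are countable and nonempty. The classes $\Sigma_0=\Pi_0$ consist of the finitary quantifier-free formulas, including $\top$ and $\bot$. For countable $\alpha>0$, a $\Sigma_\alpha$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$, each with $\psi\in\Pi_\beta$ for some $\beta<\alpha$. The class $\Pi_\alpha$ is defined dually. A $d\text{-}\Sigma_\alpha$ formula is the conjunction of a $\Sigma_\alpha$ formula and a $\Pi_\alpha$ formula. Up to logical equivalence,
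$$\Sigma_\alpha,\ \Pi_\alpha\ \subseteq\ d\text{-}\Sigma_\alpha\ \subseteq\ \Sigma_\beta\cap\Pi_\beta\qquad(\alpha<\beta).$$
A *Scott sentence* of $A$ is a sentence whose countable models are exactly the copies of $A$. The *Scott complexity* of $A$ is the least of these classes that contains a Scott sentence of $A$.

**Theorem 1** (Gonzalez–Łełyk–Rossegger–Szlufik [GLRS]). *The table gives the number of isomorphism types of models of each Scott complexity, for PA and for each of its completions. No other complexity occurs. In particular, $\Pi_\omega$, $\Sigma_{\omega+1}$ and $\Sigma_{\omega+2}$ do not occur.*

| Scott complexity | $\mathrm{Th}(\mathbb N)$ | any other completion | PA |
|---|---|---|---|
| $\Pi_2$ | $1$ | $0$ | $1$ |
| $\Pi_{\omega+1}$ | $0$ | $1$ | $2^{\aleph_0}$ |
| $d\text{-}\Sigma_{\omega+1}$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ |
| $\Pi_{\omega+\alpha}$, $\alpha\ge2$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ |
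| $d\text{-}\Sigma_{\omega+\alpha}$, successor $\alpha\ge2$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ |
| $\Sigma_{\omega+\alpha}$, successor $\alpha\ge3$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ | $2^{\aleph_0}$ |

*The first three rows consist, respectively, of $\mathbb N$, the nonstandard prime models, and the finitely generated models that are not prime.*

### Previous work

Alvir, Greenberg, Harrison-Trainor and Turetsky [AGHT] determined the Scott complexities of arbitrary structures, completing work of A. Miller. Montalbán and Rossegger [MR] determined the Scott ranks of models of PA, using the models that Gaifman [G] builds along linear orders.

The only previous proof of Theorem 1 that I know is that of [GLRS]. Its existence half has three stages.

1. It obtains colored linear orders of all complexities, from [GR], [GHH] and a further $\Sigma_3$ example.
2. It builds models along these orders from families of minimal types.
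3. It transfers complexity through a bi-interpretation with the structural $\omega$-jump and the pull-back theorem.

### What is new

We replace all three stages by the following theorem, which applies to every structure and has a direct proof.

**Theorem 2.** *Let $T$ be a completion of PA and $\tau$ a countable relational language. To each $\tau$-structure $A$ one can assign a model $M_A\models T$, not finitely generated, so that:*

1. *$M_A\cong M_B$ if and only if $A\cong B$.*
2. *If $\Gamma\in\{\Sigma,\Pi,d\text{-}\Sigma\}$ and $\Gamma_\alpha\supseteq\Pi_2$, then $A$ has a $\Gamma_\alpha$ Scott sentence if and only if $M_A$ has a $\Gamma_{\omega+\alpha}$ Scott sentence.*

The idea is to let each generator of the model carry a label that names earlier generators. Such labels can record arbitrary relations. The only combinatorics needed is the infinite pigeonhole principle. We do not use Ramsey's theorem, the structure theory of minimal types, jumps, bi-interpretations or the theory of Scott ranks.

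Ordered structures were coded in models of PA by Schmerl [S], who used structural Ramsey theory to realize automorphism groups. Our treatment of the first three rows, in Section 3, follows ideas of [GLRS], except that a direct omitting types argument replaces Montalbán's characterizations of Scott rank [M]. No result of [GLRS], [MR], [GR] or [GHH] is assumed.

## 2. Background

A *Skolem term* is a function definable without parameters. In a model of PA, $K(X)$ denotes the closure of $X$ under Skolem terms. It is an elementary submodel. A model is *prime* if it equals $K(\emptyset)$, and *finitely generated* if it equals $K(\bar a)$ for a finite tuple $\bar a$. We fix a definable injective coding $\langle\bar a\rangle$ of finite sequences, so one generator suffices.

The *standard system* $\mathrm{SSy}(M)$ is the family of sets $X\cap\mathbb N$, where $X$ is definable in $M$ with parameters. We write $\Sigma^0_n,\Pi^0_n$ for the first-order arithmetical hierarchy and $\mathrm{tp}$ for first-order types. An infinitary formula has *finite rank* if it is $\Sigma_n$ for some $n<\omega$.

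We use four textbook facts. In the first three, $M\models\mathrm{PA}$.

**(F1) Ehrenfeucht's lemma** [KS, Theorem 1.7.2]. If $c\in K(\bar a,b)$ and $\mathrm{tp}(\bar a,c)=\mathrm{tp}(\bar a,b)$, then $c=b$. (This is the parameter-free statement applied to $\langle\bar a,b\rangle$ and $\langle\bar a,c\rangle$.)

**(F2) Saturation for bounded complexity** [Ka, Lemmas 12.1 and 12.2]. Let $M$ be nonstandard, and identify formulas with their Gödel numbers. The set of $\Sigma^0_n$ formulas true of a given tuple belongs to $\mathrm{SSy}(M)$. If $q(\bar x,\bar y)\in\mathrm{SSy}(M)$ is a set of $\Sigma^0_n$ formulas and $q(\bar a,\bar y)$ is finitely satisfiable in $M$, then it is realized in $M$. The same holds for $\Pi^0_n$.

**(F3) The MacDowell–Specker theorem** [KS, Theorem 2.2.8]. $M$ has a proper elementary end extension. If $M$ is nonstandard, all such extensions have the same standard system as $M$.

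**(F4) Omitting types** [Ke]. Fix a structure $C$ and a countable fragment $\mathcal F$ of $L_{\omega_1\omega}$. Call a set $q(\bar y)\subseteq\mathcal F$ *supported* if some formula of $\mathcal F$ has a solution in $C$ and all its solutions realize $q$. Given countably many unsupported sets, some countable model of the $\mathcal F$-theory of $C$ omits them all.

The only other input is the list of Scott complexities of arbitrary structures. It does not concern arithmetic, and it is used only in Section 6. The proof in [GLRS] needs a stronger form of its existence statement, with examples that are colored linear orders.

**(F5)** [AGHT]. Every structure has a Scott complexity. The complexities that occur are exactly $\Pi_\alpha$ for $\alpha\ge1$, $d\text{-}\Sigma_\alpha$ for successor $\alpha\ge1$, and $\Sigma_\alpha$ for successor $\alpha\ge3$.

## 3. The low complexities

Versions of the first lemma appear in [MR] and [GLRS].

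**Lemma 3.** *Let $M,N$ be nonstandard models of PA with the same standard system. If every $\Sigma^0_n$ formula true of $\bar a$ in $M$ is true of $\bar b$ in $N$, then the same holds for $\Sigma_n$ formulas. Consequently, tuples with the same first-order type satisfy the same $\Sigma_\omega$ and $\Pi_\omega$ formulas.*

*Proof.* We use induction on $n$, the case $n=0$ being clear. For the step to $n+1$, suppose $M\models\chi(\bar a,\bar c)$ with $\chi\in\Pi_n$. Let $q$ be the set of $\Pi^0_n$ formulas true of $\bar a\bar c$. By hypothesis $q(\bar b,\bar y)$ is finitely satisfiable in $N$, so by (F2) some $\bar d$ realizes it. Every $\Sigma^0_n$ formula true of $\bar b\bar d$ is then true of $\bar a\bar c$. The induction hypothesis, applied to $\neg\chi$ with the models exchanged, gives $N\models\chi(\bar b,\bar d)$. ∎

**Lemma 4.** *If $M\models\mathrm{PA}$ has a Scott sentence $\exists x_1\dots x_m\,\psi(\bar x)$ with $m\ge0$ and $\psi\in\Pi_{\omega+1}$, then $M$ is generated by $m$ elements.*

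*Proof.* Write $\psi=\bigwedge_i\forall\bar y_i\bigvee_j\chi_{ij}(\bar x,\bar y_i)$ with each $\chi_{ij}$ of finite rank, and fix $\bar a$ with $M\models\psi(\bar a)$. We apply (F4) to $(M,\bar a)$ and the fragment generated by the $\chi_{ij}$. All formulas of this fragment have finite rank.

We first show that if $q(\bar x,y)$ is a complete first-order type and $q(\bar a,y)$ is supported, then $q$ contains a formula $y=t(\bar x)$ with $t$ a Skolem term. Let $\chi(\bar a,y)\in\Sigma_n$ be a support and let $b$ be a solution of it. Suppose $b\notin K(\bar a)$. Then the $\Sigma^0_n$ formulas over $\bar a$ true of $b$, together with $y\ne b$, are finitely satisfiable in the nonstandard model $K(\bar a,b)$. By (F2), some $c\in K(\bar a,b)$ satisfies them all. Lemma 3, applied within $M$, gives $M\models\chi(\bar a,c)$. Thus $b$ and $c$ both realize $q(\bar a,y)$, contradicting (F1).

Now use (F4) to obtain $(N,\bar a')$ omitting:

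- each set $\{\neg\chi_{ij}(\bar a,\bar y_i):j<\omega\}$, which is unsupported because $M$ omits it;
- each unsupported $q(\bar a,y)$, where $q(\bar x,y)$ ranges over the countably many complete first-order types realized in $M$.

Then $N\models\psi(\bar a')$, so $N\cong M$. For $b\in N$, the type $q=\mathrm{tp}(\bar a',b)$ is therefore realized in $M$. Since $q(\bar a,y)$ was not omitted, it is supported. Hence $b\in K(\bar a')$, and $N=K(\bar a')$. ∎

**Proposition 5.** *Let $M\models\mathrm{PA}$.*

1. *If $M\cong\mathbb N$, its Scott complexity is $\Pi_2$.*
2. *If $M$ is prime and nonstandard, its Scott complexity is $\Pi_{\omega+1}$.*
3. *If $M$ is finitely generated but not prime, its Scott complexity is $d\text{-}\Sigma_{\omega+1}$.*
4. *If $M$ is not finitely generated, it has no $\Sigma_{\omega+2}$ Scott sentence.*

*Proof.* *Upper bounds.* The model $\mathbb N$ is characterized by its quantifier-free theory together with $\forall y\bigvee_n y=\underline n$. A prime model is characterized by its theory together with $\forall y\bigvee_t y=t$, where $t$ ranges over closed Skolem terms. If $M=K(a)$ and $p(x)$ is the conjunction of $\mathrm{tp}(a)$, consider the $d\text{-}\Sigma_{\omega+1}$ sentence
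$$\exists x\,p(x)\ \wedge\ \forall x\,\forall y\,\Big(p(x)\to\bigvee_t y=t(x)\Big).$$
It holds in $M$ by (F1). Each of its models is generated by a realization of $p$, and so is isomorphic to $M$.

*Lower bounds.* A true disjunct of a Scott sentence is again a Scott sentence. So Lemma 4 gives (4). With $m=0$, it also shows that only prime models have $\Pi_{\omega+1}$ Scott sentences.

Every $\Sigma_2$ sentence persists to elementary extensions, so $\mathbb N$ has no $\Sigma_2$ Scott sentence.

Finally, let $M$ be nonstandard and finitely generated. Iterating (F3) $\omega$ times gives $N\succ M$ that has the same standard system and is not finitely generated. By Lemma 3, every $\Sigma_{\omega+1}$ sentence true in $M$ is true in $N$. So $M$ has no $\Sigma_{\omega+1}$ Scott sentence. ∎

## 4. Generators with labels

Fix a completion $T$ of PA. In this section all formulas are first-order. Let the *label* $\ell(x)$ be the first coordinate of $x$ under Cantor pairing, so that each label occurs unboundedly often.

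The next lemma is the construction of MacDowell–Specker and Gaifman [G], carried out for all labels at once. We write $x\in P$ when $x$ realizes the set of formulas $P$.

**Lemma 6.** *There is a set $P(x)$ of formulas without parameters such that:*

**(a)** *For all $c,d\in M\models T$, some elementary extension of $M$ contains an $x\in P$ with $\ell(x)=c$ and $x>d$.*

**(b)** *For each formula $\varphi(\bar u,x)$ there is a formula $\hat\varphi(\bar u,z)$ such that, in every model of $T$,*
$$\varphi(\bar u,x)\leftrightarrow\hat\varphi(\bar u,\ell(x))$$
*holds whenever $x\in P$ and each entry $u$ of $\bar u$ satisfies $u\le y<x$ for some $y\in P$.*

*Proof.* We reason in $T$. Call a set *large* if it is definable without parameters and contains unboundedly many elements with each label. Given a large $X$ and a formula $\varphi(u_1,\dots,u_n,x)$, we construct $\hat\varphi$ and a large $Y\subseteq X$ such that (b) holds for $\varphi$ with $Y$ in place of $P$.

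Write $\varphi[k,x]$ for $\varphi((k)_1,\dots,(k)_n,x)$, where $(k)_i$ is the $i$th entry of the sequence coded by $k$. By recursion on $k$, uniformly in $c$, define
$$X_{c,k}=\{x\in X:\ \ell(x)=c\ \wedge\ \forall j<k\,(\varphi[j,x]\leftrightarrow D(j,c))\},$$
$$D(k,c)\iff\text{unboundedly many }x\in X_{c,k}\text{ satisfy }\varphi[k,x].$$
By induction on $k$, every $X_{c,k}$ is unbounded. Put $\hat\varphi(\bar u,z):=D(\langle\bar u\rangle,z)$.

Next define an increasing sequence, starting from $y_{-1}=0$. Let $k_i$ be the least number exceeding the codes of all $n$-tuples with entries at most $y_{i-1}$. Let $y_i$ be the least element of $X_{\ell(i),k_i}$ above $y_{i-1}$. Both recursions have first-order clauses, so they can be carried out in PA.

The set $Y$ of all $y_i$ with $i\ge0$ is large, because $\ell(y_i)=\ell(i)$ and $y_i\ge i$. If $x=y_i$ and the entries of $\bar u$ are at most $y_{i-1}$, then $\langle\bar u\rangle<k_i$. Hence $\varphi(\bar u,x)\leftrightarrow\hat\varphi(\bar u,\ell(x))$, as required.

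Starting with the whole universe, treat all formulas $\varphi$ in turn. This gives a decreasing sequence of large sets. Let $P$ consist of their defining formulas. Then (b) holds by construction and (a) holds by compactness. ∎

Now fix $\tau$. A *literal* is a formula $R(x_1,\dots,x_n)$ or its negation, where $R$ is a symbol of $\tau$ or the equality symbol. Identify the literals with distinct positive integers.

A *frame* is a countable linear order, possibly empty, in which each point carries a *tag* of one of two kinds:

- a *vertex* has tag $(0)$;
- a *witness* has a tag $(r,\bar v)$, where $r$ is a literal and $\bar v$ is a tuple of earlier vertices of the appropriate length.

A subset is *closed* if it contains all vertices named in its tags. Every finite subset lies in a finite closed one. *Embeddings* of frames preserve order and tags, so their images are closed.

A *realization* of a frame $G$ is an increasing map from $G$ into the set $P$ of a model of $T$ such that, identifying points with their images,
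$$\ell(g)=\langle\text{the tag of }g\rangle\qquad\text{for all }g\in G.$$
A finite frame can be realized by applying Lemma 6(a) to its points in increasing order. By compactness, every frame has a realization.

**Lemma 7.** *Let $G$ be a nonempty frame with no least point, and let $M=K(G)$ be generated by a realization of $G$.*

1. *The type in $M$ of a finite closed subset of $G$, listed in increasing order, depends only on its isomorphism type as a frame. In particular, $G$ determines $M$ up to isomorphism.*
2. *$\mathrm{SSy}(M)$ does not depend on $G$.*
3. *$P\cap K(F)=F$ for every finite closed $F\subseteq G$. Hence the realizations of $P$ in $M$ are exactly the points of $G$, and $M$ is not finitely generated.*

*Proof.* Let $g_1<\dots<g_m$ list a closed set and let $k\in\mathbb N$. Since $G$ has no least point, all its points are nonstandard, and one of them lies between $k$ and $g_m$. So for any formula $\varphi$, Lemma 6(b) gives
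$$\varphi(k,g_1,\dots,g_m)\leftrightarrow\hat\varphi(k,g_1,\dots,g_{m-1},\ell(g_m)).$$
Here $\ell(g_m)$ is a Skolem term in $g_1,\dots,g_{m-1}$, determined by the tag of $g_m$. Thus we have eliminated $g_m$. After $m$ such steps we reach a formula $\varphi'(k)$ without parameters, which depends only on $\varphi$ and the finite frame.

Taking $k$ to be a dummy variable proves (1), since $T$ is complete. Every element of $M$ is a Skolem term in a finite closed set, so $\mathrm{SSy}(M)$ consists exactly of the sets $\{k\in\mathbb N:T\vdash\chi(\underline k)\}$ for formulas $\chi$. This proves (2).

We prove (3) by induction on $|F|$. Let $b\in P\cap K(F)$.

Suppose $b$ exceeds every point of $F$, which includes the case $F=\emptyset$. By Lemma 6(a), an elementary extension contains some $b'>b$ in $P$ with the same label. By Lemma 6(b), $b$ and $b'$ have the same type over $F$. This is impossible, as $b$ is definable over $F$.

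So $b\le g:=\max F$, and we may assume $b<g$. Let $\bar u$ list the closed set $F'=F\setminus\{g\}$, and write $b=t(\bar u,g)$. Let $\varphi(w,\bar u,x)$ be the formula $w=t(\bar u,x)$. Because $b\in P$, Lemma 6(b) applies to $\varphi(w,\bar u,g)$ for every $w\le b$. Therefore $b$ is the least $w$ satisfying $\hat\varphi(w,\bar u,\ell(g))$. Since $\ell(g)\in K(F')$, we get $b\in K(F')$, and so $b\in F'$ by induction. ∎

## 5. Proof of Theorem 2

### The model $M_A$

An *$A$-frame* is a frame with a map $\pi$ from its vertices to $A$ such that $A\models r(\pi\bar v)$ for every tag $(r,\bar v)$ that occurs. To make the order irrelevant we repeat everything densely, a device familiar from [FS]. Call an $A$-frame $G$ *rich* if every interval $(x,y)$, with $x<y$ in $G\cup\{\pm\infty\}$, contains

- a vertex with any prescribed value of $\pi$, and
- a witness with any prescribed tag $(r,\bar v)$ such that $\bar v\le x$ and $A\models r(\pi\bar v)$.

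Each such requirement can be met by inserting one point. So a rich $A$-frame $G_A$ can be built as the union of a chain of finite ones. It has the following extension property.

> **(E)** If $s$ is a closed subset of a finite $A$-frame $s'$, then every $\pi$-preserving embedding of $s$ into $G_A$ extends to one of $s'$.

To see this, place the points of $s'\setminus s$ in increasing order, using richness for each. By (E) and back-and-forth, the rich $A$-frame is unique up to isomorphism.

Let $M_A$ be the model generated by a realization of $G_A$. By Lemma 7, it is not finitely generated, and its isomorphism type depends only on that of $A$.

### From $A$ to $M_A$

Regard $P(x)$ as a $\Pi_\omega$ formula, and put
$$V(x):=P(x)\wedge\ell(x)=\langle0\rangle,\qquad W_r(\bar v):=\exists x\,\big(P(x)\wedge\ell(x)=\langle r,\bar v\rangle\big).$$
These formulas are $\Pi_\omega$ and $\Sigma_{\omega+1}$ respectively. By Lemma 7(3) and richness, $V$ defines the set of vertices in $M_A$, and for vertices $\bar v$,
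$$M_A\models W_r(\bar v)\iff A\models r(\pi\bar v).$$
Thus $A$ is recovered from $M_A$ as the quotient of $V$ by $W_=$. This proves Theorem 2(1).

Let $\theta$ be the conjunction of the following statements.

1. $T$ holds, and every element is $t(\bar g)$ for some Skolem term $t$ and some $\bar g$ in $P$.
2. Every $x\in P\setminus V$ has a label $\langle r,\bar v\rangle$, where $r$ is a literal and $\bar v<x$ is a tuple from $V$ of the appropriate length.
3. For atomic $r$ and $\bar v$ in $V$, exactly one of $W_r(\bar v)$ and $W_{\neg r}(\bar v)$ holds. The relation $W_=$ is an equivalence relation on $V$, and every $W_r$ is invariant under it.
4. $V$ is nonempty. Every interval $(x,y)$ with $x<y$ in $P\cup\{\pm\infty\}$ meets every $W_=$-class. It also contains an element of $P$ with label $\langle r,\bar v\rangle$ whenever $\bar v\le x$ is a tuple from $V$ satisfying $W_r$.

Each statement is a countable conjunction of universally quantified implications between $\Sigma_{\omega+1}$ formulas. Hence $\theta\in\Pi_{\omega+2}$.

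Every $M_B$ satisfies $\theta$. Conversely, let $N\models\theta$. By clause 3, the relations $W_r$ make $V/W_=$ a $\tau$-structure $B$. By clauses 2–4, the set $P$, with the tags read from its labels and the quotient map as $\pi$, is a rich $B$-frame. By clause 1 it generates $N$, so $N\cong M_B$ by Lemma 7(1). Thus the models of $\theta$ are exactly the copies of the models $M_B$.

For a $\tau$-sentence $\sigma$, form $\sigma^*$ by relativizing quantifiers to $V$ and replacing each atomic $r$, including equality, by $W_r$. Then $M_B\models\sigma^*$ if and only if $B\models\sigma$.

Given $\theta$, the $\Sigma_{\omega+1}$ formula $W_r$ is equivalent on $V$ to the $\Pi_{\omega+1}$ formula $\neg W_{\neg r}$. So quantifier-free formulas translate into formulas that are both $\Sigma_{\omega+1}$ and $\Pi_{\omega+1}$. By induction on $\alpha\ge1$, a $\Gamma_\alpha$ formula translates into a $\Gamma_{\omega+\alpha}$ formula.

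Consequently, if $\sigma$ is a $\Gamma_\alpha$ Scott sentence of $A$ and $\Gamma_\alpha\supseteq\Pi_2$, then $\theta\wedge\sigma^*$ is a $\Gamma_{\omega+\alpha}$ Scott sentence of $M_A$.

### From $M_A$ to $A$

We translate formulas back by a direct induction, in the spirit of the pull-back theorem of [KMV]. We use the points of a finite frame $s$ as variables. Let $\delta_s$ be the conjunction of the literals $r(\bar v)$ over all tags $(r,\bar v)$ of $s$. An embedding $e:s\to G_B$ assigns elements of $M_B$ to the points of $s$, and $\pi e$ assigns elements of $B$ to its vertices.

**Claim.** *Let $\psi(\bar x)\in\Sigma_{\omega+\alpha}$ with $\alpha\ge0$, let $s$ be a finite frame, and let $\bar t$ be Skolem terms in the variables $s$. There is a $\Sigma_\alpha$ formula $\psi^{s,\bar t}$ of $\tau$ such that, for every $B$ and every embedding $e:s\to G_B$,*
$$M_B\models\psi(\bar t(e))\iff B\models\psi^{s,\bar t}(\pi e).$$
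*The same holds with $\Pi$ in place of $\Sigma$.*

*Proof.* We use induction on $\alpha$. The $\Pi$ case follows from the $\Sigma$ case by negation.

Let $\alpha=0$. By Lemma 7, neither $\mathrm{tp}(\bar t(e))$ nor $\mathrm{SSy}(M_B)$ depends on $B$ or $e$. By Lemma 3, neither does the truth value of $\psi(\bar t(e))$. Take $\top$ or $\bot$ accordingly.

Let $\alpha>0$. Write $\psi=\bigvee_i\exists\bar y_i\,\chi_i(\bar x,\bar y_i)$ with $\chi_i\in\Pi_{\omega+\beta_i}$ and $\beta_i<\alpha$. Put
$$\psi^{s,\bar t}:=\bigvee_{i,\,s',\,\bar u}\exists\bar w\,\big(\delta_{s'}\wedge\chi_i^{s',\bar t\bar u}\big).$$
Here $s'$ ranges over the finite frames containing $s$ as a closed subset, up to isomorphism over $s$. The tuple $\bar w$ lists the new vertices of $s'$, and $\bar u$ ranges over tuples of Skolem terms in the variables $s'$, of the same length as $\bar y_i$. The disjunction is countable, so the formula is $\Sigma_\alpha$.

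Suppose $M_B\models\chi_i(\bar t(e),\bar b)$. Then $\bar b$ lies in $K(F)$ for a finite closed $F\supseteq e(s)$. So $\bar b=\bar u(e')$ for some $s'$, some $\bar u$ and some embedding $e':s'\to G_B$ extending $e$. By induction, $\pi e'$ satisfies $\delta_{s'}\wedge\chi_i^{s',\bar t\bar u}$.

Conversely, suppose an assignment $h$ extending $\pi e$ satisfies this conjunction. Since $h$ satisfies $\delta_{s'}$, it makes $s'$ a $B$-frame. By (E), $e$ extends to an embedding $e'$ of $s'$ with $\pi e'=h$. By induction, $M_B\models\chi_i(\bar t(e),\bar u(e'))$. ∎

Apply the claim with $s$ empty, treating the two conjuncts separately in the $d\text{-}\Sigma$ case. For each $\Gamma_{\omega+\alpha}$ sentence $\psi$ we obtain a $\Gamma_\alpha$ sentence $\psi'$ such that $B\models\psi'$ if and only if $M_B\models\psi$. If $\psi$ is a Scott sentence of $M_A$, then $\psi'$ is a Scott sentence of $A$, by Theorem 2(1). This completes the proof of Theorem 2. ∎

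## 6. Proof of Theorem 1

Proposition 5 places the finitely generated models in the first three rows, as stated. Any other model has no $\Sigma_{\omega+2}$ Scott sentence, so its complexity contains $\Pi_{\omega+2}$. By (F5), it lies in one of the last three rows. It remains to count. There are at most $2^{\aleph_0}$ countable models in all.

**Rows 1 and 2.** Each completion $T$ has exactly one prime model, which is standard exactly when $T=\mathrm{Th}(\mathbb N)$. By the Gödel–Rosser theorem, PA has $2^{\aleph_0}$ completions.

**Row 3.** Each completion has $2^{\aleph_0}$ complete $1$-types, since the set of standard primes dividing $x$ can be prescribed freely. Each type is realized in a finitely generated model, and each model realizes only countably many types. So there are $2^{\aleph_0}$ finitely generated models, of which just one is prime.

**Rows 4–6.** Let $\Gamma_{\omega+\alpha}$ be one of the listed classes. By (F5) there is a structure $A$ such that
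$$\text{for every class }\Delta\supseteq\Pi_2:\qquad A\text{ has a Scott sentence in }\Delta\iff\Delta\supseteq\Gamma_\alpha.\tag{$*$}$$
We may take $A$ relational. Indeed, replacing functions by their graphs preserves $(*)$, because being the graph of a function is $\Pi_2$, and atomic formulas become both $\Sigma_1$ and $\Pi_1$.

For $S\subseteq\mathbb N$, expand $A$ to $A_S$ by new unary predicates $U_n$, with $U_n$ true everywhere if $n\in S$ and nowhere otherwise. Each $A_S$ satisfies $(*)$. In one direction, add a $\Pi_1$ description of the $U_n$ to a Scott sentence of $A$. In the other, replace each $U_n$ by $\top$ or $\bot$ in a Scott sentence of $A_S$.

By Theorem 2, the $2^{\aleph_0}$ models $M_{A_S}$ of $T$ are pairwise nonisomorphic and not finitely generated. By Proposition 5(4), they have Scott sentences only in classes containing $\Pi_{\omega+2}$. By $(*)$ and Theorem 2(2), the least such class is $\Gamma_{\omega+\alpha}$. ∎

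## References

[AGHT] R. Alvir, N. Greenberg, M. Harrison-Trainor and D. Turetsky, *Scott complexity of countable structures*, J. Symbolic Logic 86 (2021), 1706–1720.

[FS] H. Friedman and L. Stanley, *A Borel reducibility theory for classes of countable structures*, J. Symbolic Logic 54 (1989), 894–914.

[G] H. Gaifman, *Models and types of Peano's arithmetic*, Ann. Math. Logic 9 (1976), 223–306.

[GHH] D. Gonzalez, M. Harrison-Trainor and M.-C. Ho, *Scott analysis, linear orders and almost periodic functions*, arXiv:2406.01836.

[GLRS] D. Gonzalez, M. Łełyk, D. Rossegger and P. Szlufik, *Classifying the complexities of models of arithmetic*, arXiv:2507.12025.

[GR] D. Gonzalez and D. Rossegger, *Scott sentence complexities of linear orderings*, J. Symbolic Logic, published online 2024; arXiv:2305.07126.

[Ka] R. Kaye, *Models of Peano Arithmetic*, Oxford University Press, 1991.

[Ke] H. J. Keisler, *Model Theory for Infinitary Logic*, North-Holland, 1971.

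[KMV] J. F. Knight, S. Miller and M. Vanden Boom, *Turing computable embeddings*, J. Symbolic Logic 72 (2007), 901–918.

[KS] R. Kossak and J. H. Schmerl, *The Structure of Models of Peano Arithmetic*, Oxford University Press, 2006.

[M] A. Montalbán, *A robuster Scott rank*, Proc. Amer. Math. Soc. 143 (2015), 5427–5436.

[MR] A. Montalbán and D. Rossegger, *The structural complexity of models of arithmetic*, J. Symbolic Logic 89 (2024), no. 4; arXiv:2208.01697.

[S] J. H. Schmerl, *Automorphism groups of models of Peano arithmetic*, J. Symbolic Logic 67 (2002), 1249–1264.
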